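\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\df}[1]{\textbf{#1}}
\DeclareMathOperator{\Ex}{Ex}

\title{A short proof of the classification of\\ free connected subgraph arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cuntz and K\"uhne determined the graphs whose connected subgraph arrangement is free. We give a short proof of their theorem. A single formula provides a basis of logarithmic derivations in all free cases. A single type of localization excludes all other graphs except for two graphs on four vertices, and these fail an elementary count.
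\end{abstract}

\maketitle

\section{Introduction}

Let $N=\{1,\dots,n\}$ and let $x_1,\dots,x_n$ be the coordinate functions on $V=\QQ^n$. For a nonempty set $I\subseteq N$ we write $x_I=\sum_{i\in I}x_i$ and $H_I=\ker x_I$.

\begin{definition}[{\cite[Def.~1.1]{CK}}]
Let $G$ be a simple graph on $N$. Call a nonempty set $I\subseteq N$ \df{connected} if it induces a connected subgraph of $G$. The \df{connected subgraph arrangement} of $G$ is
\[
\A_G=\{H_I\mid I\subseteq N\text{ is connected}\}.
\]
\end{definition}

The classification of the free arrangements of this kind involves four families of graphs.
\begin{enumerate}
\item The \df{path} $P_n$.
\item The \df{cycle} $C_n$.
\item The \df{almost path} $A_{m,k}$ for $1<k<m$: the path $1,\dots,m$ with a further vertex $m+1$ joined to $k$.
\item The \df{path-with-triangle graph} $\Delta_{m,k}$ for $1\le k<m$: the path $1,\dots,m$ with a further vertex $m+1$ joined to $k$ and to $k+1$.
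\end{enumerate}

Our aim is a new proof of the following result of Cuntz and K\"uhne \cite[Thm.~1.6]{CK}.

\begin{theorem}[Cor.~\ref{cor:free}, Thm.~\ref{thm:converse}]\label{thm:main}
For a connected graph $G$, the arrangement $\A_G$ is free if and only if $G$ is a path, a cycle, an almost path, or a path-with-triangle graph.
\end{theorem}

The proof in \cite{CK} handles the families separately. Paths give braid arrangements. Cycles give cones of Shi arrangements, which are free by a theorem of Athanasiadis \cite{Ath}. Almost paths are treated with the Multiple Addition Theorem \cite{ABCHT}, and the last family is derived from them by means of an automorphism and addition-deletion. For the converse, induced subgraphs and edge contractions reduce the problem to eight graphs, whose characteristic polynomials are found by computer. M\"ucksch, R\"ohrle, and Wiesner \cite{MRW} later showed without a computer that these eight arrangements are not free. The same list of graphs is used by M\"uhlherr and Wiesner \cite{MW} in their extension to hypergraphs.

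The proof below rests on two observations.
\begin{enumerate}
\item \df{One basis for all families.} Each graph in Theorem~\ref{thm:main} is a path plus one vertex, and its arrangement lies between the braid arrangement and the cone of the Shi arrangement. We write down a basis of derivations for all of them at once. The construction adapts the basis of Suyama and Terao \cite{ST} for the Shi arrangement, and we phrase it with discrete integrals as Suyama and Yoshinaga do \cite{SY}.
\item \df{One obstruction.} Given a set $W$ of at least three vertices, record which exchanges of a vertex in $W$ for a vertex outside $W$ produce a connected set. If $\A_G$ is free, these exchanges are the edges of a forest. This test applies directly to $G$, so it replaces both the contractions and the list of eight graphs. Only $K_4$ and $K_4$ minus an edge need a separate count.
\end{enumerate}
The only results that we use without proof are three textbook theorems, stated in Subsection~\ref{subsec:free}.

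Section~\ref{sec:pre} contains these theorems and a counting lemma. The basis is constructed in Section~\ref{sec:families}, and the converse is proved in Section~\ref{sec:converse}.

\section{Preliminaries}\label{sec:pre}

\subsection{The characteristic polynomial}
An \df{arrangement} $\A$ is a finite set of linear hyperplanes in $V$. Its intersections, ordered by reverse inclusion, form a lattice $L(\A)$ with M\"obius function $\mu$. The \df{characteristic polynomial} of $\A$ is
\[
\chi(\A,t)=\sum_{X\in L(\A)}\mu(V,X)\,t^{\dim X}.
\]
The \df{localization} of $\A$ at $X\in L(\A)$ is $\A_X=\{H\in\A\mid X\subseteq H\}$. The recursion for $\mu$ gives $\mu(V,X)=-1$ in codimension one and $\mu(V,X)=|\A_X|-1$ in codimension two. It also gives $\chi(\A,1)=0$ if $\A\neq\emptyset$.

\subsection{Freeness}\label{subsec:free}
Let $S=\QQ[x_1,\dots,x_n]$. We write $D(\A)$ for the $S$-module of all derivations $\theta$ of $S$ such that $\alpha$ divides $\theta(\alpha)$ whenever $\ker\alpha\in\A$. A derivation is homogeneous of degree $d$ if it maps linear forms to forms of degree $d$. The arrangement $\A$ is \df{free} if $D(\A)$ is a free module. Its \df{exponents} are then the degrees in a homogeneous basis.

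\begin{theorem}[Saito's criterion, {\cite[Thm.~4.23]{OT}}]\label{thm:saito}
Let $\theta_1,\dots,\theta_n\in D(\A)$ be homogeneous and linearly independent over $S$. If their degrees add up to $|\A|$, then they form a basis of $D(\A)$.
\end{theorem}

\begin{theorem}[{\cite[Thm.~4.37]{OT}}]\label{thm:local}
Every localization of a free arrangement is free.
\end{theorem}

\begin{theorem}[Terao, {\cite[Thm.~4.137]{OT}}]\label{thm:terao}
A free arrangement with exponents $d_1,\dots,d_n$ has characteristic polynomial $(t-d_1)\cdots(t-d_n)$.
\end{theorem}

\subsection{0/1-Arrangements}
A \df{$0/1$-arrangement} is a set $\A$ of hyperplanes of the form $H_I$. Let $\tau(\A)$ be the number of unordered pairs $\{I,J\}$ of disjoint sets with $H_I,H_J,H_{I\cup J}\in\A$. These are the circuit-triples of \cite[Lem.~2.10]{CK}; the first paragraph of the next proof reproves that lemma.

\begin{lemma}\label{lem:count}
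If $\A$ is a free $0/1$-arrangement with exponents $d_1,\dots,d_n$, then
\[
\sum_{i=1}^n d_i=|\A|\qquad\text{and}\qquad\sum_{i=1}^n\binom{d_i}{2}=\tau(\A).
\]
If moreover $\tau(\A)=0$, then the forms $x_I$ with $H_I\in\A$ are linearly independent.
\end{lemma}

\begin{proof}
Let $X\in L(\A)$ have codimension two. The linear forms vanishing on $X$ make up a plane, so they are determined by their coefficients at two suitable variables. For a form $x_I$ this pair of coefficients is $(1,0)$, $(0,1)$, or $(1,1)$. Hence either $|\A_X|=2$, or $\A_X$ is given by three forms $x_I$, $x_J$, $x_I+x_J$. The second case occurs for exactly $\tau(\A)$ subspaces $X$.

Comparing the coefficients of $t^{n-1}$ and $t^{n-2}$ in Theorem~\ref{thm:terao}, we get $\sum_i d_i=|\A|$ and
\[
\sum_{i<j}d_id_j=\sum_X\bigl(|\A_X|-1\bigr)=\sum_X\binom{|\A_X|}{2}-\tau(\A)=\binom{|\A|}{2}-\tau(\A).
\]
Since $\binom{d_1+\dots+d_n}{2}=\sum_i\binom{d_i}{2}+\sum_{i<j}d_id_j$, the second formula follows.

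If $\tau(\A)=0$, then all $d_i$ are $0$ or $1$, so $\chi(\A,t)=t^{n-|\A|}(t-1)^{|\A|}$. By its definition, $\chi(\A,t)$ is divisible by $t^{n-r}$, where $r$ is the rank of the set of defining forms. Thus $r\ge|\A|$.
\end{proof}

\section{The four families of graphs}\label{sec:families}

Put $y_i=x_1+\dots+x_{i-1}$ for $1\le i\le n$, so that $y_1=0$. Let $z$ be a linear form in which $x_n$ occurs. Then $y_2,\dots,y_n,z$ are coordinates on $V$. For $1\le i<j\le n$ set
\[
\alpha_{ij}=y_j-y_i=x_i+\dots+x_{j-1},\qquad \beta_{ij}=y_j-y_i+z.
\]

\begin{definition}
A set $\Gamma$ of pairs $(i,j)$ with $1\le i<j\le n$ is \df{right-closed} if $(i,l)\in\Gamma$ and $l<j\le n$ imply $(i,j)\in\Gamma$. We denote by $\B_\Gamma$ the arrangement defined by the form $z$, all forms $\alpha_{ij}$, and the forms $\beta_{ij}$ with $(i,j)\in\Gamma$.
\end{definition}

\begin{proposition}\label{prop:model}
If $G$ belongs to one of the four families, then $\A_G=\B_\Gamma$ for some $z$ and some right-closed set $\Gamma$.
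\end{proposition}

\begin{proof}
In each family, deleting the last vertex $n$ leaves the path $1,\dots,n-1$. The connected sets avoiding $n$ are therefore the intervals $\{i,\dots,j-1\}$ with $1\le i<j\le n$. They give the forms $\alpha_{ij}$.

If $G$ is a cycle, the remaining connected sets are $N$ and the complements of these intervals. With $z=-x_N$ they give the forms $-z$ and $-\beta_{ij}$, so we let $\Gamma$ consist of all pairs.

Otherwise any two neighbors of $n$ are adjacent. The remaining connected sets are then $\{n\}$ and the sets $\{i,\dots,j-1\}\cup\{n\}$ in which the interval contains a neighbor of $n$. With $z=x_n$ they give the forms $z$ and $\beta_{ij}$. The set of pairs that occur is right-closed, because enlarging an interval preserves the condition.
\end{proof}

The freeness and the exponents in the next theorem are due to Athanasiadis \cite{Ath}, who argued by addition-deletion. We prove them by exhibiting a basis. When $\Gamma$ contains all pairs, it is essentially the basis of \cite{ST}.

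\begin{theorem}\label{thm:basis}
Let $\Gamma$ be right-closed and put $c_j=|\{i\mid(i,j)\in\Gamma\}|$. Then $\B_\Gamma$ is free with exponents $1$ and $n-j+1+c_j$ for $2\le j\le n$.
\end{theorem}

\begin{proof}
For $2\le j\le n$ define $f_j,F_j\in S[t]$ by
\[
f_j(t)=\prod_{\substack{i<j-1\\(i,j)\in\Gamma}}(t-y_i)\prod_{l=j+1}^n(t-y_l-z),
\qquad F_j(t)-F_j(t-z)=zf_j(t),\qquad F_j(0)=0.
\]
To obtain $F_j$, note that $\bigl(t^{k+1}-(t-z)^{k+1}\bigr)/z$ is homogeneous of degree $k$ with leading term $(k+1)t^k$. For $k\ge0$ these polynomials form an $S$-basis of $S[t]$. Expand $f_j$ in this basis and replace the $k$-th basis element by $t^{k+1}$. The resulting $F_j$ is homogeneous of degree $\deg f_j+1$.

Let $\eta_j$ be the derivation with
\[
\eta_j(z)=0,\qquad \eta_j(y_i)=F_j(y_i)\quad\text{for }1\le i\le n;
\]
for $i=1$ both sides are zero. Put $\theta_j=\beta_{j-1,j}\,\eta_j$ if $(j-1,j)\in\Gamma$, and $\theta_j=\eta_j$ otherwise. Let $\theta_1\in D(\B_\Gamma)$ be the Euler derivation, which fixes every linear form. We check the hypotheses of Theorem~\ref{thm:saito}.

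\emph{Membership.} Let $j\ge2$. For $i<l$, the polynomial $\eta_j(\alpha_{il})=F_j(y_l)-F_j(y_i)$ is divisible by $\alpha_{il}$. Since $y_l\equiv y_i-z$ modulo $\beta_{il}$, we also have
\begin{equation}\label{eq:key}
\eta_j(\beta_{il})=F_j(y_l)-F_j(y_i)\equiv-zf_j(y_i)\pmod{\beta_{il}}.
\end{equation}
Let $(i,l)\in\Gamma$. If $l>j$, then $f_j(y_i)$ has the factor $y_i-y_l-z=-\beta_{il}$. If $l\le j$, then $(i,j)\in\Gamma$, so $f_j(y_i)=0$ unless $(i,l)=(j-1,j)$. In that last case $\beta_{il}$ divides $\theta_j$ by definition. Hence $\theta_j\in D(\B_\Gamma)$.

\emph{Independence.} Apply $\theta_1,\eta_2,\dots,\eta_n$ (rows) to $z,\beta_{12},\beta_{23},\dots,\beta_{n-1,n}$ (columns). Evaluate this matrix at the point with $z=1$ and $y_i=1-i$, where all $\beta_{l-1,l}$ vanish. The first row becomes $(1,0,\dots,0)$. By \eqref{eq:key}, the entry in position $(j,l)$ with $j,l\ge2$ is the value of $-f_j(y_{l-1})$. As $y_{l-1}=y_l+z$ at our point, this is zero for $l>j$, and for $l=j$ it is the value of
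\[
-\prod_{\substack{i<j-1\\(i,j)\in\Gamma}}(y_{j-1}-y_i)\prod_{k=j+1}^n(y_j-y_k),
\]
which is not zero. The evaluated matrix is thus triangular and invertible. So $\theta_1,\eta_2,\dots,\eta_n$ are independent over $S$, and hence so are $\theta_1,\dots,\theta_n$.

\emph{Degrees.} We have $\deg\theta_1=1$ and $\deg\theta_j=n-j+1+c_j$ for $j\ge2$. The sum of these numbers is $1+\binom n2+|\Gamma|=|\B_\Gamma|$.
\end{proof}

\begin{cor}\label{cor:free}
The arrangements of the four families are free, with the following exponents:
\[
\begin{array}{l@{\qquad}l}
P_n: & (1,2,\dots,n),\\
C_n: & (1,n,\dots,n),\\
A_{m,k}: & (1,\;k+1,\dots,m+1,\;m-k+2,\dots,m),\\
\Delta_{m,k}: & (1,\;k+2,\dots,m+1,\;m-k+2,\dots,m+1).
\end{array}
\]
\end{cor}

\begin{proof}
Combine Proposition~\ref{prop:model} with Theorem~\ref{thm:basis}. For the cycle, $c_j=j-1$. For the other graphs, $c_j$ is the largest neighbor of the last vertex that is less than $j$, or $0$ if there is none.
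\end{proof}

\begin{remark}
Athanasiadis proved that $\B_\Gamma$ is even inductively free when $\Gamma$ is right-closed \cite[Thm.~4.1]{Ath}. With Proposition~\ref{prop:model} and Theorem~\ref{thm:main}, it follows that every free connected subgraph arrangement is inductively free. This was conjectured by Giordani, M\"oller, M\"ucksch, and R\"ohrle \cite[Conj.~1.5]{GMMR}. We do not use this remark.
\end{remark}

\section{The converse direction}\label{sec:converse}

Throughout this section $G$ is a connected graph. Trees and cycles in $G$ need not be induced subgraphs. We write $W-a$ for $W\setminus\{a\}$ and $W-a+b$ for $(W\setminus\{a\})\cup\{b\}$.

\subsection{Exchange graphs}

\begin{definition}
The \df{exchange graph} $\Ex(W)$ of a set $W\subseteq N$ is the bipartite graph on $N$ in which $a\in W$ is joined to $b\notin W$ if $W-a+b$ is connected in $G$.
\end{definition}

\begin{lemma}\label{lem:forest}
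If $\A_G$ is free and $|W|\ge3$, then $\Ex(W)$ is a forest.
\end{lemma}

\begin{proof}
Let $w=|W|$, and let $p\in V$ have coordinates $1$ on $W$ and $1-w$ outside $W$. Then $p\in H_I$ means that
\[
|I\cap W|=(w-1)\,|I\setminus W|.
\]
Since $I\ne\emptyset$ and $2(w-1)>w$, this holds exactly if $I=W-a+b$ with $a\in W$ and $b\notin W$. The hyperplanes of $\A_G$ through $p$ are therefore given by the forms
\[
x_W-x_a+x_b,\qquad ab\text{ an edge of }\Ex(W).
\]
They make up the localization of $\A_G$ at their intersection, which is free by Theorem~\ref{thm:local}. All sets $I$ involved have the same size, so this localization has $\tau=0$. By Lemma~\ref{lem:count} the forms are linearly independent. But a cycle in $\Ex(W)$ would have even length, and the alternating sum of the forms along it would vanish.
\end{proof}

\begin{remark}
In suitable coordinates this localization is the graphic arrangement of $\Ex(W)$. The last step is thus the bipartite case of the known fact that free graphic arrangements come from chordal graphs, see \cite{ER}.
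\end{remark}

\begin{cor}\label{cor:rules}
If $\A_G$ is free, then the following statements hold.
\begin{enumerate}
\item[(a)] Every tree in $G$ has at most three leaves.
\item[(b)] Every cycle in $G$ of length at least four contains all vertices of $G$.
\item[(c)] Let $a_1,a_2,a_3$ be distinct elements of a set $W$ such that each $W-a_i$ is connected. Then there are no distinct $b_1,b_2,b_3\notin W$ with $b_i$ adjacent to $a_i$ in $G$ for all $i$.
\end{enumerate}
\end{cor}

\begin{proof}
In each case a counterexample produces a cycle in an exchange graph with $|W|\ge3$, which contradicts Lemma~\ref{lem:forest}.

(a) Let $a_1,a_2,b_1,b_2$ be four leaves of a tree, and let $W$ consist of its vertices other than $b_1,b_2$. Each set $W-a_i+b_j$ arises from the tree by deleting two leaves, so it is connected. Thus $a_1b_1a_2b_2$ is a cycle in $\Ex(W)$.

(b) If the cycle misses a vertex, then some vertex $v$ on it has a neighbor $b_1$ off it. Choose three consecutive vertices $a_1,b_2,a_2$ of the cycle, all different from $v$. Let $W$ consist of the vertices of the cycle other than $b_2$. Each set $W-a_i$ is connected, and it contains the neighbor $v$ of $b_1$ and the neighbor $a_{3-i}$ of $b_2$. Again $a_1b_1a_2b_2$ is a cycle in $\Ex(W)$.

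(c) The set $W-a_i+b_j$ is connected whenever $i\ne j$. Thus $a_1b_2a_3b_1a_2b_3$ is a cycle in $\Ex(W)$.
\end{proof}

\subsection{Classification of the free arrangements}
Two graphs are too small to be detected by Lemma~\ref{lem:forest}, and we deal with them first.

\begin{lemma}\label{lem:four}
If $G$ has four vertices and at least five edges, then $\A_G$ is not free.
\end{lemma}

\begin{proof}
For $K_4$ we have $|\A_G|=15$. A set of size $2$, $3$, $4$ splits into two nonempty parts in $1$, $3$, $7$ ways, so $\tau(\A_G)=6\cdot1+4\cdot3+7=25$. Deleting an edge $e$ removes only the hyperplane $H_e$. This destroys four of the pairs: the splitting of $e$, and the three pairs $\{e,J\}$. Then $|\A_G|=14$ and $\tau(\A_G)=21$. In both cases $\tau(\A_G)=4|\A_G|-35$.

Suppose that $\A_G$ is free. As $\chi(\A_G,1)=0$, its exponents are of the form $1,d_2,d_3,d_4$. Every integer $d$ satisfies $(d-4)(d-5)\ge0$, that is, $\binom d2\ge4d-10$. Lemma~\ref{lem:count} now gives the contradiction
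\[
\tau(\A_G)\ge4(d_2+d_3+d_4)-30=4|\A_G|-34.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:converse}
If $\A_G$ is free, then $G$ belongs to one of the four families.
\end{theorem}

\begin{proof}
If all degrees are at most two, then $G$ is a path or a cycle. So let $v$ be a vertex of degree at least three. The letters (a), (b), (c) refer to Corollary~\ref{cor:rules}.
\begin{enumerate}
\item Every cycle in $G$ is a triangle. Indeed, a longer cycle contains all vertices by (b), so it has a chord at $v$. The chord divides it into two shorter cycles, which are triangles by (b). Then $G$ has four vertices and at least five edges, contrary to Lemma~\ref{lem:four}.

\item Let $T$ be a breadth-first spanning tree with root $v$, so that distances from $v$ are the same in $T$ and in $G$. It contains all edges at $v$. By (a), it consists of three paths starting at $v$, which we call legs. Let $a_1,a_2,a_3$ be the neighbors of $v$.

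By step (1), the ends of an edge of $G$ outside $T$ have distance two in $T$. They do not lie on a common leg, because the legs are shortest paths. Hence the edge is of the form $a_ia_j$. There is at most one such edge, since two of them would form a cycle of length four with $v$.

\item If $G=T$, then (c) for $W=\{v,a_1,a_2,a_3\}$ shows that some leg is a single edge. So $G$ is an almost path.

\item Otherwise $G$ is a triangle with a path, possibly of length zero, attached at each corner. By (c) for the vertex set $W$ of the triangle, one of these paths has length zero. So $G$ is a path-with-triangle graph.\qedhere
\end{enumerate}
\end{proof}

Corollary~\ref{cor:free} and Theorem~\ref{thm:converse} together prove Theorem~\ref{thm:main}.

\end{document}
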